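\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ARI}{\operatorname{ARI}}
\newcommand{\BARI}{\operatorname{BARI}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\rat}{\operatorname{rat}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\alil}{\ARI^{\pol}_{\underline{al}*\underline{il}}}
\newcommand{\ilswap}{\BARI^{\pol}_{\underline{il},swap}}
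\newcommand{\ari}{\mathit{ari}}
\newcommand{\arit}{\mathit{arit}}
\newcommand{\preari}{\mathit{preari}}
\newcommand{\uri}{\mathit{uri}}
\newcommand{\urit}{\mathit{urit}}
\newcommand{\ganit}{\mathit{ganit}}
\newcommand{\swap}{\mathit{swap}}
\newcommand{\push}{\mathit{push}}
\newcommand{\anti}{\mathit{anti}}

\title{A short proof of the embedding of the double shuffle Lie algebra into bimoulds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burmester, K\"uhn and Schneps embedded the double shuffle Lie algebra $\alil$ into the space of alternil, swap invariant bimoulds, and showed that the embedding turns the $\ari$ bracket into the $\uri$ bracket. We give a short, self-contained proof of their theorem. Ecalle's moulds $pal$ and $pil$ are replaced by two identities for one group-like generating series. We do not assume that $\alil$ is closed under $\ari$, or that polynomial alternil bimoulds are closed under $\uri$. Both statements come out of the proof.
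\end{abstract}

\tableofcontents

\section{Introduction}

In Ecalle's language of moulds, the double shuffle relations among multiple zeta values, taken modulo products, define the space $\alil$. It consists of the alternal polynomial moulds $A$, even in depth $1$, for which $\swap(A)$ becomes alternil after adding a constant mould $C_A$. By a theorem of Racinet and Ecalle \cite{Rac}, \cite{Ec}, it is a Lie algebra for the $\ari$ bracket.

For multiple $q$-zeta values, the corresponding object is the space $\ilswap$ of alternil, swap invariant, polynomial bimoulds which are even in depth $1$. Its bracket $\uri$ is obtained by conjugating $\ari$ with the operator $\ganit_{pic}$. The two settings are linked by the following result of Burmester, K\"uhn and Schneps \cite[Section 5.1]{BKS}.

\begin{Theorem}\label{thm:intro}
The injective map
\[
\iota:\alil\to\ilswap,\qquad A\mapsto A+\swap(A)+C_A,
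\]
satisfies
\[
\iota\big(\ari(A,B)\big)=\uri\big(\iota(A),\iota(B)\big)
\]
for all $A,B\in\alil$. In particular, its image is a Lie algebra for the $\uri$ bracket.
\end{Theorem}

The proof in \cite{BKS} passes to bialternal moulds with poles. It relies on Ecalle's isomorphism $\operatorname{Ad}_{ari}(pal)$, on his second fundamental identity, on the push invariance of bialternal moulds and on the theorem of Racinet and Ecalle. In addition, it needs a computation which identifies $\ganit_{poc}$ with $\operatorname{Ad}_{ari}(pil)$ on polynomial moulds.

The proof given here uses none of these results. We work with the bimould
\[
Y=\Big(1,\frac{1}{z-v_1},0,0,\ldots\Big),
\]
expanded in powers of $z^{-1}$. It is group-like for the coproduct which defines alternility. Write $B^z$ for the bimould $B$ with all $v_i$ replaced by $v_i-z$, and $(\ \cdot\ )_-$ for the part of a series with negative powers of $z$. The $\uri$ bracket is built from derivations $\urit(B)$, and a telescoping sum shows that
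\begin{equation}\label{eq:intro1}
\urit(B)(Y)=Y\,\big(Y^{-1}B^zY\big)_-
\end{equation}
for every polynomial bimould $B$ (Proposition \ref{prop:urit}). If $Q=\swap(A)+C_A$ with $A\in\alil$, then a single coefficient of a coproduct shows that
\begin{equation}\label{eq:intro2}
Q^z\,Y-Y\,\push(Q)^z=O(z^{-2})
\end{equation}
(Proposition \ref{prop:key}). Theorem \ref{thm:intro} follows formally from these two identities. So does the theorem of Racinet and Ecalle, while \eqref{eq:intro1} alone gives a second result of \cite{BKS}, namely that $(\BARI^{\pol}_{il},\uri)$ is a Lie algebra. The only fact from mould theory which we quote without proof is the Jacobi identity for $\ari$.

Both identities have predecessors. Bachmann and Kawamura \cite{BaKa} proved that the whole space $\ilswap$ is closed under $\uri$, using dimorphic transport for the flexion unit $1/u+1/v$. Building on this, Bachmann \cite{Ba} describes the image of $\iota$, and Bachmann and Burmester \cite{BaBu} prove a group version of the closure theorem. We do not reprove these results. In \cite[Sections 4 and 5]{BaKa} and \cite[Lemma 2.4]{BaBu}, the poles of $\uri$ are removed by a recursion which comes from an identity for the bimould $(1,-1/v_1,0,\ldots)$, the value of $Y$ at $z=0$. Formula \eqref{eq:intro1} is an infinitesimal version of that identity with a parameter. The parameter is what gives a closed formula and allows us to apply the coproduct. The shape of \eqref{eq:intro1} is familiar from dressing transformations in integrable systems.

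The coefficient of $z^0$ in \eqref{eq:intro2} is a swapped form of Ecalle's senary relation \cite{Ec}. This relation, or its counterpart for special derivations, was proved by Schneps \cite{Sc25}, Enriquez and Furusho \cite{EF} and Kawamura \cite{Ka}. The closest argument to ours is that of Ren \cite{Ren}, who uses the group-like series to compute the stuffle antipode, compares it with the shuffle antipode, and concludes with lemmas on words in Lie polynomials. Finally, the idea of combining translations with a coderivation property goes back to Racinet \cite{Rac}.

\section{Bimoulds and a generating series}

We follow the conventions of \cite{BKS} and work over $\Q$. For any other commutative $\Q$-algebra of coefficients, Theorem \ref{thm:intro} follows by extension of scalars.

A \emph{bimould} is a sequence $M=(M_d)_{d\ge0}$ with $M_d\in\Q(u_1,v_1,\ldots,u_d,v_d)$. We call $M_d$ the component of \emph{depth} $d$, and view $M$ as a function of words $w=w_1\cdots w_d$ in the letters $w_i=\binom{u_i}{v_i}$. It is a \emph{mould} if it depends only on the $u_i$, a \emph{$v$-mould} if it depends only on the $v_i$, and \emph{constant} if both hold. It has \emph{weight} $k$ if every $M_d$ is homogeneous of degree $k-d$.

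The bimoulds form an algebra $\cR$ for the product $mu$, which we write as
\[
(MN)(w)=\sum_{w=ab}M(a)N(b),\qquad [M,N]=MN-NM.
\]
Let $\cP\subset\cR$ be the subalgebra of bimoulds with polynomial components, almost all of them zero, and let $\cV\subset\cP$ be the subalgebra of $v$-moulds. The condition $M_0=0$ defines the subspaces $\BARI^{\rat}\subset\cR$ and $\BARI^{\pol}\subset\cP$, and $\ARI^{\pol}$ is the space of moulds in $\BARI^{\pol}$.

Let $\partial$ be the derivation of $\cR$ which multiplies $M_d$ by $u_1+\cdots+u_d$. For $k\ge1$, let $y_k$ be the bimould concentrated in depth $1$ with value $v_1^{k-1}$, and set $y_0=1$. The algebra $\cP$ is freely generated by the elements
\[
y_{k,m}=\frac{1}{m!}\,\partial^m y_k,\qquad k\ge1,\ m\ge0 .
\]
The $y_k$ generate $\cV$, the $y_{1,m}$ generate the moulds in $\cP$, and $y_1$ generates the constant moulds in $\cP$.

\begin{Definition}
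Let $z$ be a central variable. We write $F\in\cR((z^{-1}))$ as $F=F_++F_-$ with $F_+\in\cR[z]$ and $F_-\in z^{-1}\cR[[z^{-1}]]$. Linear maps act on such series coefficientwise, and rational functions of $z$ are expanded at $z=\infty$. We set
\[
Y=Y(z)=\sum_{k\ge0}y_k\,z^{-k}=\Big(1,\frac1{z-v_1},0,\ldots\Big)
\]
and
\[
M^z\binom{u_1,\ldots,u_d}{v_1,\ldots,v_d}=M\binom{u_1,\ldots,u_d}{v_1-z,\ldots,v_d-z}.
\]
\end{Definition}

For $M\in\cP$ we have $M^z\in\cP[z]$. We will use repeatedly that a derivation which commutes with $\partial$ is determined on $\cP$ by its value on $Y$.

\subsection{Symmetries}

The involution $\swap$ is given by
\[
\swap(M)\binom{u_1,\ldots,u_d}{v_1,\ldots,v_d}=M\binom{v_d,\ v_{d-1}-v_d,\ \ldots,\ v_1-v_2}{u_1+\cdots+u_d,\ \ldots,\ u_1+u_2,\ u_1}.
\]
We also set $\anti(M)(w_1\cdots w_d)=M(w_d\cdots w_1)$ and, for a $v$-mould $M$,
\[
\push(M)(v_1,\ldots,v_d)=M(-v_d,v_1-v_d,\ldots,v_{d-1}-v_d).
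\]
All three operators fix the constant moulds.

\begin{Definition}
Let $\Delta:\cP\to\cP\otimes\cP$ be the algebra morphism determined by
\[
\Delta(Y)=Y\otimes Y,\qquad \Delta\circ\partial=(\partial\otimes\id+\id\otimes\partial)\circ\Delta .
\]
An element $M\in\cP$ is \emph{alternil} if it is primitive, that is, $\Delta(M)=M\otimes1+1\otimes M$. These elements form the space $\BARI^{\pol}_{il}$. An element of $\cP$ is \emph{alternal} if it is primitive for the coproduct which makes all $y_{k,m}$ primitive, or equivalently if it is a Lie polynomial in the $y_{k,m}$.
\end{Definition}

Explicitly, we have
\[
\Delta(y_{k,m})=y_{k,m}\otimes1+1\otimes y_{k,m}+\sum_{\substack{k_1+k_2=k,\ k_i\ge1\\ m_1+m_2=m}}y_{k_1,m_1}\otimes y_{k_2,m_2}.
\]
So the two coproducts are dual to the stuffle and the shuffle product, and the definition agrees with the one by coefficient maps in \cite{BKS}.

\begin{Lemma}\label{lem:basic}
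\begin{enumerate}[(i)]
\item A mould $A\in\ARI^{\pol}$ is alternal if and only if it is alternil. In this case $A(u_1,\ldots,u_d)=(-1)^{d-1}A(u_d,\ldots,u_1)$.
\item If $M\in\cP$ is alternil, then so are $\anti(M)$ and all coefficients of $M^z$.
\item If $Q\in\cV$ is alternil of weight $k$ and $Q_1=0$, then $Q_k=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The two coproducts agree on the $y_{1,m}$, and reversing the words multiplies a Lie polynomial of degree $d$ by $(-1)^{d-1}$.

(ii) The map $\anti$ is the anti-automorphism which fixes all $y_{k,m}$, so it is compatible with $\Delta$. For $x\in\Q$, the automorphism $M\mapsto M^x$ commutes with $\partial$ and sends $Y(z)$ to the group-like series $Y(z+x)$. Hence it is compatible with $\Delta$ as well.

(iii) Let $p(s)\in\Q[s]$ be the image of $Q$ under the algebra morphism $y_j\mapsto\binom sj$, which sends $Y$ to $(1+z^{-1})^s$. Since $Q$ is primitive, we have $p(s+t)=p(s)+p(t)$, so $p$ is linear. Since $Q_0=Q_1=0$, it is divisible by $s^2$. Thus $p=0$. But $p(1)$ is the coefficient of $y_1^k$ in $Q$, which is $Q_k$.
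\end{proof}

\begin{Definition}
The space $\alil$ consists of the alternal $A\in\ARI^{\pol}$ such that $A_1$ is even without constant term and
\[
Q_A=\swap(A)+C_A
\]
is alternil for some constant mould $C_A$, normalized as usual to vanish in depth $1$. The space $\ilswap$ consists of the swap invariant elements of $\BARI^{\pol}_{il}$ which are even in depth $1$.
\end{Definition}

The only alternil constant moulds are the multiples of $y_1$, so $C_A$ is unique. All conditions respect the weight. Hence $\alil$ is graded by weight, and $A\mapsto C_A$ is linear and preserves the weight. By Lemma \ref{lem:basic} (i), the bimould $\iota(A)=A+Q_A$ lies in $\ilswap$. If $\iota(A)=0$, then $A=-Q_A$ is constant, hence a multiple of $y_1$, hence zero. So $\iota$ is injective.

\subsection{The ari bracket}

For a decomposition $w=abc$, we always denote by $\alpha$ the last $v$-variable of $a$ and by $\gamma$ the first $v$-variable of $c$. The words $a\lceil c$ and $a\rceil c$ arise from $ac$ by adding the sum of the $u$-variables of $b$ to the first $u$-variable of $c$ and to the last $u$-variable of $a$, respectively.

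\begin{Definition}
For $B\in\BARI^{\rat}$ and $A\in\cR$, set
\begin{equation}\label{eq:arit}
\arit(B)(A)(w)=\sum_{\substack{w=abc\\ b,c\ne\emptyset}}A(a\lceil c)\,B^\gamma(b)-\sum_{\substack{w=abc\\ a,b\ne\emptyset}}A(a\rceil c)\,B^\alpha(b).
\end{equation}
For $A,B\in\BARI^{\rat}$, set
\[
\preari(A,B)=\arit(B)(A)+AB,\qquad \ari(A,B)=\preari(A,B)-\preari(B,A).
\]
\end{Definition}

Each term of \eqref{eq:arit} attaches $b$ to a single letter of the argument of $A$ and preserves the sum of the $u$-variables. Hence $\arit(B)$ is a derivation of $\cR$ which commutes with $\partial$. The operation $\ari$ is a Lie bracket on $\BARI^{\rat}$, see \cite{Ec}, \cite[Chapter 2]{Sc15}.

To describe the swap of $\preari$, we attach to $T\in\cV$ with $T_0=0$ the derivation $D_T$ of $\cV$ given by
\[
D_T(y_k)(v_1,\ldots,v_n)=\big(v_n^{k-1}-v_1^{k-1}\big)\,T(v_1-v_n,\ldots,v_{n-1}-v_n).
\]
Clearly $D_T(y_1)=0$, and $D_C=[C,\,\cdot\,]$ for a constant mould $C$. Part (ii) of the next lemma is a case of a standard formula, cf.\ \cite[Section 2.4]{Sc15}.

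\begin{Lemma}\label{lem:D}
\begin{enumerate}[(i)]
\item We have $D_T(Y)=\big(T^z\,Y-Y\,\push(T)^z\big)_-$.
\item Let $A,B\in\ARI^{\pol}$, $S=\swap(A)$ and $T=\swap(B)$. Then
\[
\swap\big(\preari(A,B)\big)=D_T(S)+ST.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For a polynomial $p$ we have $\big(p(z)/(z-v)\big)_-=p(v)/(z-v)$. So in depth $n\geq1$ the right-hand side is
\[
\frac{T(v_1-v_n,\ldots,v_{n-1}-v_n)}{z-v_n}-\frac{\push(T)(v_2-v_1,\ldots,v_n-v_1)}{z-v_1},
\]
and the two numerators agree by the definition of $\push$.

(ii) We evaluate $\preari(A,B)$ at $w=(v_n,v_{n-1}-v_n,\ldots,v_1-v_2)$ and put $v_{n+1}=0$. The decompositions $w=abc$ with $b\ne\emptyset$ correspond to the pairs $1\le i<j\le n+1$ via $b=(v_{j-1}-v_j,\ldots,v_i-v_{i+1})$, and $a$ is empty exactly for $j=n+1$. The value of a mould on a word is the value of its swap on the partial sums, taken in reverse order. Therefore $B(b)=T(v_i-v_j,\ldots,v_{j-1}-v_j)$ and
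\[
A(a\lceil c)=S(v_1,\ldots,v_{i-1},v_j,\ldots,v_n),\qquad A(a\rceil c)=S(v_1,\ldots,v_i,v_{j+1},\ldots,v_n).
\]
The product $AB$ supplies the terms with $c=\emptyset$, that is $i=1$, which are missing in the first sum of \eqref{eq:arit}. Now the terms with $j=n+1$ add up to $ST$, and the others give
\[
\sum_{1\le i<j\le n}\big(S(\ldots,v_{i-1},v_j,v_{j+1},\ldots)-S(\ldots,v_{i-1},v_i,v_{j+1},\ldots)\big)\,T(v_i-v_j,\ldots,v_{j-1}-v_j).
\]
By the Leibniz rule, this is $D_T(S)(v_1,\ldots,v_n)$.
\end{proof}

\subsection{The uri bracket}

For $G\in\cR$ with $G_0=1$, the operator $\ganit_G$ on $\cR$ is given by
\[
\ganit_G(A)(w)=\sum_{w=w_{i_1}c_1\cdots w_{i_s}c_s}A\big(w_{i_1}\rceil\cdots w_{i_s}\rceil\big)\,G^{v_{i_1}}(c_1)\cdots G^{v_{i_s}}(c_s).
\]
Here $w$ is cut into blocks $w_{i_r}c_r$, with $c_r$ possibly empty, and $w_{i_r}\rceil$ is the letter $w_{i_r}$ with its $u$-variable replaced by the sum of all $u$-variables of the block. The bimoulds $pic$ and $poc$ are equal to $1$ in depth $0$, and otherwise
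\[
pic(w)=\frac1{v_1\cdots v_d},\qquad poc(w)=-\frac1{v_1(v_1-v_2)\cdots(v_{d-1}-v_d)}.
\]
We abbreviate $h=\ganit_{poc}$. The following lemma is well known (see \cite{Ec}, \cite{Ko}) and underlies the definition of $\uri$. We include the verification.

\begin{Lemma}\label{lem:ganit}
The map $h$ is an algebra automorphism of $\cR$ with inverse $\ganit_{pic}$. It commutes with $\partial$ and with translations of the $v$-variables.
\end{Lemma}

\begin{proof}
Cutting the word $w_{i_1}\rceil\cdots w_{i_s}\rceil$ in two amounts to cutting $w$ between two blocks, so $h$ is multiplicative. It is bijective, since $h(A)_d-A_d$ involves only components of $A$ of depth less than $d$. The last assertion is clear from the formula. Grouping blocks into larger blocks gives $h\circ\ganit_G=\ganit_{poc\cdot h(G)}$, where $poc$ accounts for the first block of each group and $h(G)$ for the others. The bimould $J=(1,-1/v_1,0,\ldots)$ satisfies $h(J)=poc$ and $J\cdot pic=1$. Hence $poc\cdot h(pic)=1$, and so $h\circ\ganit_{pic}=\id$.
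\end{proof}

\begin{Definition}
For $A,B\in\BARI^{\rat}$, set
\[
\uri(A,B)=h^{-1}\big(\ari(h(A),h(B))\big),\qquad \urit(B)=h^{-1}\circ\arit(h(B))\circ h .
\]
\end{Definition}

Thus $\uri$ is a Lie bracket, $\urit(B)$ is a derivation of $\cR$ which commutes with $\partial$, and
\begin{equation}\label{eq:uri}
\uri(A,B)=\urit(B)(A)-\urit(A)(B)+[A,B].
\end{equation}

\begin{Proposition}\label{prop:urit}
For $B\in\BARI^{\pol}$, we have
\[
\urit(B)(Y)=Y\,\big(Y^{-1}B^zY\big)_- .
\]
\end{Proposition}

\begin{proof}
Put $K=h(Y)$ and $M=h(B)$, so that $M^z=h(B^z)\in\cR[z]$. It suffices to find $N\in\cR[z]$ with
\begin{equation}\label{eq:goal}
M^zK-\arit(M)(K)=KN .
\end{equation}
Indeed, applying $h^{-1}$ then gives $Y^{-1}B^zY=h^{-1}(N)+Y^{-1}\urit(B)(Y)$. The first summand is a polynomial in $z$, and the second contains only negative powers of $z$.

For a nonempty word $w$ of length $n$, the definition of $h$ gives
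\[
K(w)=\frac{\Pi(w)}{z-v_1},\qquad\text{where}\quad \Pi(w)=\frac1{(v_1-v_2)\cdots(v_{n-1}-v_n)}.
\]
With the convention that $\alpha=z$ if $a$ is empty, we therefore have
\begin{equation}\label{eq:split}
K(a)\,\Pi(c)=(\alpha-\gamma)\,K(ac)\qquad\text{for } c\ne\emptyset.
\end{equation}
With the same convention, $M^zK$ supplies the terms with $a=\emptyset$ which are missing in the second sum of \eqref{eq:arit}. As $K$ does not depend on the $u_i$ and $M_0=0$, the value of the left-hand side of \eqref{eq:goal} at $w$ is
\begin{equation}\label{eq:lhs}
\sum_{w=abc}K(ac)M^\alpha(b)-\sum_{\substack{w=abc\\ c\ne\emptyset}}K(ac)M^\gamma(b)=\sum_{w=ae}K(a)\,g(\alpha;e).
\end{equation}
Here we used \eqref{eq:split} and put
\[
g(x;e)=M^x(e)+\sum_{\substack{e=bc\\ c\ne\emptyset}}\frac{M^x(b)-M^\gamma(b)}{x-\gamma}\,\Pi(c).
\]
This is a polynomial in $x$, whose degree is at most the degree of $B^z$ in $z$.

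It remains to replace $\alpha$ by $z$ in \eqref{eq:lhs}. By \eqref{eq:split}, the sum of $K(a')\Pi(c)$ over all decompositions $a=a'c$ with $c\ne\emptyset$ telescopes to $(z-\alpha)K(a)$. Hence
\[
K(a)\,g(\alpha;e)=K(a)\,g(z;e)-\sum_{\substack{a=a'c\\ c\ne\emptyset}}K(a')\,\Pi(c)\,\frac{g(z;e)-g(\alpha;e)}{z-\alpha}.
\]
In the last sum, $\alpha$ is also the last $v$-variable of $c$. Summing over $w=ae$, we obtain \eqref{eq:goal} with
\[
N(w)=g(z;w)-\sum_{\substack{w=ae\\ a\ne\emptyset}}\Pi(a)\,\frac{g(z;e)-g(\alpha;e)}{z-\alpha},
\]
which is a polynomial in $z$ of bounded degree.
\end{proof}

\begin{Corollary}\label{cor:il}
The space $\BARI^{\pol}_{il}$ is closed under the $\uri$ bracket.
\end{Corollary}

\begin{proof}
Let $B\in\BARI^{\pol}_{il}$ and $D=\urit(B)$. By Proposition \ref{prop:urit}, the coefficients of $D(Y)$ lie in $\cP$, so $D$ preserves $\cP$. By Lemma \ref{lem:basic} (ii), the series $B^z$ is primitive. Since $Y$ is group-like, $(Y^{-1}B^zY)_-$ is primitive too, and therefore
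\[
\Delta(D(Y))=D(Y)\otimes Y+Y\otimes D(Y).
\]
So the identity $\Delta\circ D=(D\otimes\id+\id\otimes D)\circ\Delta$ holds on the $y_k$, hence on the $\partial^my_k$, hence on $\cP$. In particular, $D$ preserves primitive elements. The commutator of primitive elements is primitive, and the claim follows from \eqref{eq:uri}.
\end{proof}

\begin{Corollary}\label{cor:moulds}
Let $B\in\ARI^{\pol}$. Then $\urit(B)=\arit(B)$ on $\cP$, and $\urit(B)(Q)=[B,Q]$ for all $Q\in\cV$.
\end{Corollary}

\begin{proof}
We have $B^z=B$ and $(Y^{-1}BY)_-=Y^{-1}BY-B$. Hence $\urit(B)(Y)=[B,Y]$, which equals $\arit(B)(Y)$ by \eqref{eq:arit}. In both claims, the two derivations thus agree on generators.
\end{proof}

\section{The embedding of $(\alil,\ari)$ into $(\BARI^{\pol}_{il},\uri)$}

Recall that $\iota(A)=A+Q_A$. Corollary \ref{cor:moulds} describes $\urit(A)$, and we now determine $\urit(Q_A)$.

\begin{Lemma}\label{lem:push}
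For $A\in\alil$, the $v$-mould $\push(Q_A)$ is alternil.
\end{Lemma}

\begin{proof}
We may assume that $A$ has weight $k$, so that $C_A\in\Q y_1^k$. Let $S=\swap(A)$. By Lemma \ref{lem:basic} (i), and since $A_d$ has degree $k-d$, we have
\begin{align*}
\push(S)(v_1,\ldots,v_d)&=A(v_{d-1}-v_d,\ldots,v_1-v_2,-v_1)\\
&=(-1)^{k-1}A(v_1,v_2-v_1,\ldots,v_d-v_{d-1}).
\end{align*}
This says that $\push(S)=(-1)^{k-1}\anti(S)$.

Suppose that $k$ is even. Then the constant $S_k$ equals $-S_k$, so it vanishes. Moreover $A_1=0$, because $A_1$ is even and of degree $k-1$. Hence Lemma \ref{lem:basic} (iii), applied to $Q_A$, gives $C_A=0$.

For either parity of $k$ we obtain $\push(Q_A)=(-1)^{k-1}\anti(Q_A)$, which is alternil by Lemma \ref{lem:basic} (ii).
\end{proof}

\begin{Proposition}\label{prop:key}
Let $A\in\alil$ and $Q=Q_A$. Then
\[
\urit(Q)(Y)=Q^z\,Y-Y\,\push(Q)^z=D_Q(Y).
\]
In particular, $\urit(Q)$ agrees with $D_Q$ on $\cV$ and vanishes on $\ARI^{\pol}$.
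\end{Proposition}

\begin{proof}
Put $P=\push(Q)$ and
\[
F=Q^zY-YP^z=\sum_n f_n\,z^{-n}\in\cP((z^{-1})).
\]
By Lemma \ref{lem:D} (i), we have $F_-=D_Q(Y)$, so $f_1=D_Q(y_1)=0$. The series $F$ vanishes in depth $0$, and in depth $1$ it equals $A_1(v_1-z)-A_1(z-v_1)=0$. So every $f_n$ is supported in depths at least $2$.

By Lemmas \ref{lem:push} and \ref{lem:basic} (ii), both $Q^z$ and $P^z$ are primitive. Hence
\[
\Delta(F)=F\otimes Y+Y\otimes F .
\]
The coefficient of $z^{-1}$ in this identity is the finite sum
\[
0=\Delta(f_1)=\sum_{j\ge0}\big(f_{1-j}\otimes y_j+y_j\otimes f_{1-j}\big).
\]
Projecting the second tensor factor to depths at most $1$ leaves $\sum_{j\ge0}f_{1-j}\otimes y_j=0$. The $y_j$ are linearly independent, so $f_n=0$ for all $n\le1$. Thus $F=F_-=D_Q(Y)$.

In the equation $Y^{-1}Q^zY=P^z+Y^{-1}F$, the first summand is a polynomial in $z$, and we have just seen that the second contains only negative powers of $z$. So Proposition \ref{prop:urit} gives $\urit(Q)(Y)=F$. It follows that $\urit(Q)=D_Q$ on $\cV$. Finally, $\urit(Q)(\partial^my_1)=\partial^mD_Q(y_1)=0$, and the $\partial^my_1$ generate the polynomial moulds.
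\end{proof}

\begin{Example}
In weight $3$, take $A_1=u_1^2$, $A_2=u_2-u_1$ and $A_3=0$. Then
\[
Q=y_3+y_2y_1-2y_1y_2+\tfrac13y_1^3,\qquad Q-P=3[y_2,y_1],
\]
and $Q^z-Q=P^z-P=z(y_1^2-2y_2)+z^2y_1$. The coefficient of $z^0$ in $F$ is
\[
f_0=3[y_2,y_1]+[y_1^2-2y_2,y_1]+[y_1,y_2]=0 .
\]
\end{Example}

We can now prove Theorem \ref{thm:intro}, together with the theorem of Racinet and Ecalle.

\begin{Theorem}\label{thm:main}
Let $A,B\in\alil$. Then
\begin{align}
\uri(A,B)&=\ari(A,B),\label{eq:uu}\\
\uri(A,Q_B)&=0,\label{eq:uv}\\
\uri(Q_A,Q_B)&=\swap\big(\ari(A,B)\big).\label{eq:vv}
\end{align}
Moreover, $\ari(A,B)$ lies in $\alil$, its constant mould is zero, and
\[
\iota\big(\ari(A,B)\big)=\uri\big(\iota(A),\iota(B)\big).
\]
In particular, $\big(\iota(\alil),\uri\big)$ is a Lie algebra.
\end{Theorem}

\begin{proof}
Equation \eqref{eq:uu} follows from \eqref{eq:uri} and Corollary \ref{cor:moulds}. By Proposition \ref{prop:key} and Corollary \ref{cor:moulds}, we have $\urit(Q_B)(A)=0$ and $\urit(A)(Q_B)=[A,Q_B]$. Inserting this into \eqref{eq:uri} gives \eqref{eq:uv}.

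Let $S=\swap(A)$ and $T=\swap(B)$. By Proposition \ref{prop:key}, the derivation $\urit(Q_B)$ acts on $\cV$ as $D_T+[C_B,\,\cdot\,]$, and it annihilates $C_A$. With Lemma \ref{lem:D} (ii) we get
\begin{align*}
\urit(Q_B)(Q_A)+Q_AQ_B&=D_T(S)+[C_B,S]+(S+C_A)(T+C_B)\\
&=\swap\big(\preari(A,B)\big)+\big(C_BS+C_AT+C_AC_B\big).
\end{align*}
Constant moulds commute with each other, so the last bracket is symmetric in $A$ and $B$. Antisymmetrizing yields \eqref{eq:vv}.

The bimoulds $A,B,Q_A,Q_B$ are alternil. By Corollary \ref{cor:il}, \eqref{eq:uu} and \eqref{eq:vv}, so are $\ari(A,B)$ and its swap. The mould $\ari(A,B)$ is then alternal by Lemma \ref{lem:basic} (i), and it vanishes in depth $1$. Hence it lies in $\alil$, with $C_{\ari(A,B)}=0$. We conclude that
\begin{align*}
\uri\big(\iota(A),\iota(B)\big)&=\uri(A,B)+\uri(A,Q_B)-\uri(B,Q_A)+\uri(Q_A,Q_B)\\
&=\ari(A,B)+\swap\big(\ari(A,B)\big)=\iota\big(\ari(A,B)\big).\qedhere
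\end{align*}
\end{proof}

\end{document}
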